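# A polynomial gap between rational and real nonnegative rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** The rational and real nonnegative ranks of a matrix are known to differ, by a factor of up to 6/5 in existing examples. We show that the ratio is unbounded and can grow polynomially in the real nonnegative rank. For every real number field K, we determine the largest possible ratio between the nonnegative ranks over ℚ and K up to an absolute constant: it is Θ([K:ℚ]). We also show that the rational and real ranks can already differ at real nonnegative rank 4, which is best possible.

## 1. Results

For a field F ⊆ ℝ and a nonnegative matrix M over F, let rk_F(M) be the least number of nonnegative rank-one matrices over F that sum to M. Ordinary rank is written "rank".

Cohen and Rothblum [CR] asked whether rk_ℚ = rk_ℝ for all rational matrices. The following is known.

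- Shitov [S1] gave a matrix with rk_ℝ ≤ 19 and rk_ℚ ≥ 20.
- Independently, Chistikov, Kiefer, Marušić, Shirmohammadi and Worrell [CKMSW] gave one with rk_ℝ = 5 and rk_ℚ = 6.
- Kubjas, Robeva and Sturmfels [KRS, Corollary 4.6] proved equality when rk_ℝ ≤ 3.
- Shitov's universality theorem [S2] shows that any two distinct real number fields give different nonnegative ranks to some rational matrix. It does not give a large ratio.

Direct sums make the difference rk_ℚ − rk_ℝ large but do not increase the ratio. To my knowledge, 6/5 is the largest ratio in the literature, and the case rk_ℝ = 4 has remained open. Theis [BLKT, Problem 1] asked for nontrivial bounds on the gap.

Let Φ(r) be the supremum of rk_ℚ(M) over nonnegative rational matrices with rk_ℝ(M) ≤ r.

**Theorem 1.** For all sufficiently large r,

$$r^{1.002}\le \Phi(r)\le r\,2^{r-1}.$$

The upper bound holds for every r.

**Theorem 2.** For every number field K ⊂ ℝ,

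$$10^{-5}\,[K:\mathbb Q]\ \le\ \sup_M\frac{\operatorname{rk}_{\mathbb Q}(M)}{\operatorname{rk}_K(M)}\ \le\ [K:\mathbb Q],$$

where M ranges over nonzero nonnegative rational matrices.

**Theorem 3.** There is a nonnegative rational matrix M with rank M = rk_ℝ(M) = 4 and rk_ℚ(M) > 4.

The lower bounds in Theorems 1 and 2 are the main results. The proofs establish existence, and the constants are not optimized. Whether Φ is polynomially bounded remains open.

Section 2 reduces the lower bounds to two propositions, which are proved in Sections 3–5. Section 6 proves the upper bounds, and Section 7 proves Theorem 3.

## 2. Systems and shadows

A *(t,D)-system* over K is a list X₁,…,X_D of t×t rank-one matrices over K, with D ≥ 2. Negative entries and repetitions are allowed. For I ⊆ [D], put X_I = Σ_{i∈I} X_i.

Call I *(a,b)-rational* if X_I(a,b) ∈ ℚ. The system is *separated* if, for every entry (a,b) and all i ≠ l, some (a,b)-rational set contains i but not l.

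A *shadow* of the system is a list of rational t×t matrices Y₁,…,Y_D such that

$$\sum_{i\in I}Y_i(a,b)=X_I(a,b)\quad\text{whenever } I \text{ is } (a,b)\text{-rational}.$$

Shadows exist: apply entrywise any ℚ-linear map K → ℚ that fixes 1. Let σ be the minimum of Σ_i rank Y_i over all shadows. Clearly σ ≤ tD.

**Proposition 4.** Every real number field K of degree N ≥ 2 has a separated (N,D)-system with σ ≥ ND/16. For K = ℚ(2^{1/N}), one can take D ≤ 400N⁵.

**Proposition 5.** There is an absolute constant n₀ with the following property. Given a separated (t,D)-system over K and an integer n ≥ max(n₀, 6tD), put P = n⁴⁰. Then some nonnegative integer matrix M satisfies

$$\operatorname{rk}_K(M)\le 11DP^2,\qquad \operatorname{rk}_{\mathbb Q}(M)\ge \frac{(\sigma-D)P^2}{300}.$$

**Proof of the lower bounds in Theorems 1 and 2.** The propositions give a matrix with rk_ℚ/rk_K ≥ (N−16)/52800. This is at least 10⁻⁵N when N ≥ 34. For smaller N, the matrix (1) suffices. This proves the lower bound in Theorem 2.

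Given a large r, put N = ⌊r^{1/490}⌋, K = ℚ(2^{1/N}) and n = 2400N⁶. The resulting matrix has

$$r_0:=\operatorname{rk}_{\mathbb R}(M)\le \operatorname{rk}_K(M)\le n^{81}\le N^{490}\le r,\qquad \operatorname{rk}_{\mathbb Q}(M)\ge10^{-5}Nr_0.$$

Nonnegative rank is additive under direct sums. The direct sum of ⌊r/r₀⌋ copies of M therefore gives Φ(r) ≥ 10⁻⁵Nr/2. Since 1/490 > 0.002, this exceeds r^{1.002} for large r. ∎

## 3. Proof of Proposition 4

Consider arrays y = (y_k(a,b)) of rational numbers, where a,b ∈ [N] and 0 ≤ k ≤ 2N−2. Call y *admissible* if each Hankel matrix

$$G_{ab}=\big(y_{j+k}(a,b)\big)_{0\le j,k<N}$$

is nonsingular. For α,β ∈ {0,…,N−1}^N, define an N×N matrix by

$$Y^{\alpha,\beta}(a,b)=y_{\alpha_a+\beta_b}(a,b).$$

**Lemma 6.** For every m ≥ 200N⁵ there are pairs (α¹,β¹),…,(α^m,β^m) such that every admissible array satisfies

$$\sum_{i=1}^m\operatorname{rank}Y^{\alpha^i,\beta^i}\ge mN/8.$$

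*Proof.* Suppose we have N lists of N vectors each, and the j-th list has rank ρ_j. Choose one vector uniformly and independently from each list, and let d be the expected dimension of their span. If the first j−1 choices span a space of dimension e, the j-th choice increases the dimension with probability at least (ρ_j−e)/N. Hence d ≥ Σ_j(ρ_j−d)/N, that is,

$$d\ge \frac1{2N}\sum_j\rho_j.\tag{1}$$

Fix an admissible y and choose α,β uniformly. For each b, let Z_b be the matrix whose a-th row is row α_a of G_{ab}. By (1), 𝔼 rank Z_b ≥ N/2. Column b of Y^{α,β} is column β_b of Z_b. Applying (1) conditionally on α, and then averaging, gives

$$\mathbb E\operatorname{rank}Y^{\alpha,\beta}\ge N/4.$$

By Hoeffding's inequality, m independent pairs fail the conclusion for this y with probability at most e^{−m/32}.

We finish with a union bound in the manner of Heintz and Schnorr [HS]. The function (α,β) ↦ rank Y^{α,β} is determined by which minors of these matrices vanish. A minor is specified by giving, for each row a, either α_a or "absent", and likewise for each column. So there are at most (N+1)^{2N} minors. Each is a polynomial of degree at most N in the fewer than 2N³ entries of y.

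By the theorem of Rónyai, Babai and Ganapathy [RBG], u polynomials of degree at most N in v variables have at most $\binom{uN+v}{v}\le(uN+1)^v$ zero patterns. The number of possible rank functions is thus at most

$$(N+1)^{(2N+1)2N^3}\le e^{6N^5}<e^{m/32}.$$

Some choice of pairs therefore works for all admissible y. ∎

Write K = ℚ(θ), with Σ_{k=0}^N c_kθ^k = 0, where the c_k are integers and c_N ≠ 0. Put η = max(2,|c₀|,…,|c_N|) and m = max(200N⁵, 4ηN). The system consists of:

- the m matrices $X_i(a,b)=\theta^{\alpha^i_a+\beta^i_b}$, using the pairs from Lemma 6;
- for each 0 ≤ k ≤ 2N−2 and each sign, η copies of the constant matrix with entries ±θ^k.

Then D ≤ 2m. For θ = 2^{1/N} we can take η = 2, so D ≤ 400N⁵.

At each entry, every member of the system is cancelled by at least two of the constant members. This gives two different rational pairs containing it, so the system is separated.

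Take a shadow and fix (a,b). The cancelling pairs show that all members with entry θ^k receive one value y_k(a,b) in the shadow, and all members with entry −θ^k receive its negative. A rational singleton gives y₀(a,b) = 1.

For 0 ≤ j ≤ N−2, the relation Σ_k c_kθ^{k+j} = 0 is a subset sum of constant members. Hence Σ_k c_k y_{k+j}(a,b) = 0. It follows that y_k(a,b) = φ(θ^k) for all k ≤ 2N−2, where φ: K → ℚ is ℚ-linear and φ(1) = 1.

Since K is a field, the bilinear form (x,x′) ↦ φ(xx′) is nondegenerate. Its matrix in the power basis is G_{ab}. Thus y is admissible, and Lemma 6 gives σ ≥ mN/8 ≥ ND/16. ∎

## 4. The matrix of Proposition 5

We build a matrix whose factorization over K uses about P² copies of each X_i. We then show that any rational factorization contains a shadow of the system, carried by about a P⁻² fraction of its terms.

The construction uses the index gadget of Raz and McKenzie [RM]. Making signed terms nonnegative by adding a large count of violated constraints is an idea used by Hrubeš [H].

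### Tests

For each (a,b), choose (a,b)-rational sets whose indicator vectors form a basis for the span of the indicator vectors of all (a,b)-rational sets. For each chosen set I, call (a,b,I) a *test*. There are at most t²D tests. To verify that a list is a shadow, it suffices to check the tests.

Let 𝓗 consist of the empty set, the test sets, and one separating set for each (a,b) and each ordered pair i ≠ l. Then |𝓗| ≤ 1+t²D² ≤ n².

### Positions and patterns

There are L = 2D+4 ≤ n *positions*. Each position ℓ has an alphabet Σ_ℓ:

- four *hubs* h = 1,2,3,4, each holding a set H_h ∈ 𝓗;
- for each i ∈ [D], a position u_i holding bits (p_{1i},p_{2i}) ∈ {00,10,11};
- for each i ∈ [D], a position v_i holding bits (p_{3i},p_{4i}) ∈ {00,10,01}.

A *pattern* z assigns a symbol to every position. Put (ε₁,ε₂,ε₃,ε₄) = (1,−1,−1,−1).

For each i we define five *edges*, which are pairs of positions. Each edge e has a discrepancy δ_e(z) ∈ {−1,0,1} that depends only on its two symbols:

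- the *main edge* e_i = {u_i,v_i} has discrepancy Σ_h ε_h p_{hi};
- for each h, the edge joining hub h to the position holding p_{hi} has discrepancy ε_h(1_{i∈H_h} − p_{hi}).

Put X_e = X_i for these five edges. The bits cancel, so

$$\sum_e \delta_e(z)X_e=\sum_h\varepsilon_hX_{H_h}.\tag{2}$$

Write X_i(a,b) = x_i(a)y_i(b) over K, scaled so that |x_i(a)| ≤ 1. Choose an integer B ≥ Σ_i max_b |y_i(b)|, and define

$$F_{ab}(z)=\sum_e\big(B|\delta_e(z)|+X_e(a,b)\delta_e(z)\big)+\sum_{h:\ X_{H_h}(a,b)\notin\mathbb Q}\big(B-\varepsilon_hX_{H_h}(a,b)\big).\tag{3}$$

Every summand is nonnegative. By (2), F_{ab}(z) is rational.

### The matrix

Rows are pairs (a,w), with a ∈ [t] and w ∈ [P]^L. Columns are pairs (b,S), with b ∈ [t] and S a *table*, meaning a tuple of maps S_ℓ: [P] → Σ_ℓ. Write S(w) for the pattern (S_ℓ(w_ℓ))_ℓ, and set

$$M\big((a,w),(b,S)\big)=F_{ab}(S(w)).$$

Clearing denominators makes M integral without changing its nonnegative ranks, so we work with M as it stands.

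### The factorization over K

For an edge with X_e(a,b) = x(a)y(b), we have

$$B|\delta|+x(a)y(b)\delta=\frac{1+x(a)}2\big(B|\delta|+y(b)\delta\big)+\frac{1-x(a)}2\big(B|\delta|-y(b)\delta\big).$$

Once the two coordinates of w on e are fixed, δ = δ_e(S(w)) depends only on the column. Each edge therefore contributes at most 2P² nonnegative rank-one terms over K.

The summand of hub h depends only on the column once a and w_h are fixed. It contributes at most tP terms. Thus

$$\operatorname{rk}_K(M)\le10DP^2+4tP\le11DP^2.$$

### Zeros of the matrix

Write [H₁,H₂,H₃,H₄] for the pattern with these hub sets and with p_{hi} = 1_{i∈H_h}. For each (a,b)-rational H ∈ 𝓗, call the patterns

$$[H,H,\emptyset,\emptyset],\qquad[H,\emptyset,H,\emptyset],\qquad[H,\emptyset,\emptyset,H]$$

*(a,b)-null*. All their discrepancies vanish and all their hub sets are (a,b)-rational, so F_{ab} vanishes on them. There are at most 3n² null patterns altogether.

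For a test (a,b,I), put z^I = [I,∅,∅,∅]. Its only nonzero discrepancies are δ_{e_i} = 1 for i ∈ I. Hence

$$F_{ab}(z^I)=B|I|+X_I(a,b).\tag{4}$$

**Lemma 7.** Fix (a,b).

1. Every assignment of symbols to a main edge with discrepancy zero extends to an (a,b)-null pattern.
2. Let (a,b,I) be a test. Let J be a set of at most two positions that is not e_i for any i ∈ I. Then z^I agrees on J with an (a,b)-null pattern.

*Proof.* (1) The assignments to e_i in question are (00,00), (11,00), (10,10) and (10,01). For the first, take H = ∅. For the others, take an (a,b)-rational H ∈ 𝓗 containing i.

(2) The three null patterns with H = I differ from z^I only on the sets

$$\{\text{hub }2\}\cup\{u_i:i\in I\},\qquad \{\text{hub }3\}\cup\{v_i:i\in I\},\qquad\{\text{hub }4\}\cup\{v_i:i\in I\},$$

respectively. We are done unless J meets all three. In that case J = {hub 2, v_l} or J = {u_i,v_l}, with i,l ∈ I and i ≠ l. In the first case use [∅,∅,∅,∅]. In the second use [H,∅,H,∅], where H is a separating set containing i but not l. ∎

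## 5. The rational lower bound in Proposition 5

Throughout this section, o(1) denotes a quantity bounded by a function of n alone that tends to zero. We take n₀ large enough for all estimates.

### Two lifting lemmas

The next two lemmas are versions of standard tools in communication complexity; see [GLMWZ, GPW, LMMPZ]. We include their proofs.

Put κ = n⁴. Let J be a set of positions and ω ∈ [P]^J. A nonempty set 𝒫 ⊆ [P]^L is a *piece with core ω* if:

- every point of 𝒫 extends ω;
- every assignment to j coordinates outside J is extended by at most κ^{−j}|𝒫| points of 𝒫.

**Lemma 8.** Every subset of [P]^L can be partitioned into at most n⁹ pieces, each with a core on at most two positions, and a remainder of density at most (κ/P)³.

*Proof.* Suppose the current set A has density greater than (κ/P)³. Choose an inclusion-maximal J such that some ω ∈ [P]^J is extended by at least κ^{−|J|}|A| points of A. The empty set qualifies, so such a J exists. By maximality, these points form a piece with core ω.

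Since P^{L−|J|} ≥ κ^{−|J|}|A|, the density of A is at most (κ/P)^{|J|}. Hence |J| ≤ 2.

Remove the piece and repeat. Each step removes at least a κ⁻² fraction of the current set. The number of steps is therefore at most 3κ² ln P + 1 ≤ n⁹. ∎

**Lemma 9.** Fix a piece 𝒫 with core on J, and a pattern z. For a uniformly random table S, with probability at least 1−2^{−⌊n/2⌋} there is a w ∈ 𝒫 such that S(w) agrees with z outside J.

*Proof.* Call a cell (ℓ,x), with ℓ ∉ J and x ∈ [P], *good* if S_ℓ(x) = z_ℓ. Cells are good independently, each with probability at least n⁻². We can therefore couple the set of good cells so that it contains the union of ⌊n/2⌋ independent random sets, each of which includes every cell independently with probability q = 2n⁻³.

For one such set, let Z count the w ∈ 𝒫 all of whose cells (ℓ,w_ℓ), ℓ ∉ J, are included. For independent uniform w,w′ ∈ 𝒫,

$$\frac{\mathbb EZ^2}{(\mathbb EZ)^2}\le\sum_{J'\cap J=\emptyset}q^{-|J'|}\Pr[w,w'\text{ agree on }J']\le\Big(1+\frac1{q\kappa}\Big)^L\le e^{1/2}<2.$$

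By Cauchy–Schwarz, Pr[Z>0] ≥ 1/2. The ⌊n/2⌋ trials are independent, which proves the lemma. ∎

### Step 1: labelling the terms

Suppose that

$$M\big((a,w),(b,S)\big)=\sum_{\tau=1}^s f_\tau(a,w)\,g_\tau(b,S),$$

where the f_τ and g_τ are rational and nonnegative. We must show that σ ≤ D+300s/P². Since σ ≤ tD ≤ n, we may assume s ≤ nP².

For each τ and a, fix a partition of {w : f_τ(a,w)>0} as in Lemma 8, with a specified core for each piece. A *label* of τ is a core of one of its pieces, for any a, whose set of positions is a main edge. Let c_τ be the number of distinct labels of τ. Then c_τ ≤ n¹⁰.

### Step 2: random tables

Call S *generic* if the following holds for each of these pieces and each null pattern z: if the symbols that S gives to the core agree with z, then the piece contains a point w with S(w) = z.

The number of pairs consisting of a piece and a null pattern is polynomial in n. By Lemma 9, a uniform table is generic with probability 1−o(1).

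A nonnegative term must vanish at every zero of M. Therefore:

> (∗) If S is generic and g_τ(b,S)>0, then for no piece of (τ,a) do the symbols that S gives to its core agree with an (a,b)-null pattern.

Call τ *alive* for S if S gives nonzero discrepancy to every label of τ. This notion does not depend on b. By (∗) and Lemma 7(1), if S is generic and g_τ(b,S)>0 for some b, then τ is alive.

The labels of τ form a simple bipartite graph with c_τ edges, joining cells (u_i,x) to cells (v_i,x′). One side has at least √c_τ non-isolated vertices. Choose an incident edge for each of these vertices, and condition on the symbols on the other side.

Every symbol at one end of a main edge has a partner at the other end that gives discrepancy zero. So the chosen edges have discrepancy zero independently, each with probability at least 1/3. Thus τ is alive with probability at most $(2/3)^{\sqrt{c_\tau}}$. Since x²(2/3)^x<4 for all x ≥ 0,

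$$\mathbb E_S\sum_{\tau\text{ alive}}c_\tau\le4s.\tag{5}$$

Call S *balanced* if every symbol of Σ_ℓ has at least P/(2|Σ_ℓ|) preimages under S_ℓ, for every ℓ. By Chebyshev's inequality and a union bound, this holds with probability 1−o(1).

### Step 3: sampling rows

Let z\* be the pattern with empty hubs, with 10 at every u_i, and with 00 at every v_i. For a test set I, the patterns z\* and z^I agree on E_I = ⋃_{i∈I} e_i.

Choose a uniformly random balanced table S. We sample one *base point* w\* and, for each test (a,b,I), a list of n¹⁴ *test points* w, subject to

$$S(w^*)=z^*,\qquad S(w)=z^I,\qquad w|_{E_I}=w^*|_{E_I}.$$

Call all coordinates of w\*, and all coordinates of a test point outside its E_I, *fresh*. Independently at each position, choose the fresh coordinates uniformly among tuples of distinct elements of [P] having the prescribed symbols. There are at most n¹⁶ points in total, so this is possible for a balanced table.

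The procedure is invariant under permuting [P] separately at each position. Hence, after averaging over S, the fresh coordinates are uniform subject to being distinct at each position. Their distribution is within total variation distance Ln³²/P = o(1) of that of independent uniform coordinates.

Let T_i be the set of terms having w\*|_{e_i} as a label, and put T_I = ⋃_{i∈I} T_i. We claim that the following hold with probability 1−o(1).

**(A)** No test point lies in any of the remainders.

**(B)** The sets T₁,…,T_D are pairwise disjoint.

**(C)** For each test (a,b,I), put V(w) = (1,(f_τ(a,w))_{τ∈T_I}). Then V(w\*) lies in the span of the vectors V(w) at the points of that test.

These events depend only on the sampled points. We may therefore estimate their probabilities using independent uniform fresh coordinates.

Event (A) fails with probability at most n¹⁶·st·(κ/P)³ ≤ n³⁰/P.

If (B) fails, then w\* extends two labels of one term, and these lie on disjoint edges. This has probability at most Σ_τ c_τ²/P⁴ ≤ n²¹/P².

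For (C), fix a test and condition on w\*|_{E_I}. Then T_I is fixed, and w\* and the n¹⁴ test points are independent and identically distributed. In any list of vectors in a d-dimensional space, at most d lie outside the span of the others. By symmetry, the conditional failure probability is at most (1+|T_I|)/n¹⁴. Also,

$$\mathbb E|T_I|\le\sum_\tau c_\tau/P^2\le n^{11}.$$

Summing over the at most n² tests bounds the failure probability by 2/n. This proves the claim.

Now return to the actual sampling procedure. Given S, the restriction w\*|_{e_i} is uniform on a product of two sets, each of size at least P/6. So w\* extends any given label with probability at most 36/P². By (5), allowing for the conditioning on balance,

$$\mathbb E\sum_i\#\{\tau\in T_i:\tau\text{ alive}\}\le\frac{144s}{(1-o(1))P^2}\le\frac{150s}{P^2}.$$

By Markov's inequality, with probability at least 1/2,

$$\sum_i\#\{\tau\in T_i:\tau\text{ alive}\}\le300s/P^2.\tag{6}$$

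We fix an outcome in which S is generic and (A), (B), (C) and (6) all hold.

### Step 4: extracting a shadow

Define rational t×t matrices by

$$Y_i(a,b)=\sum_{\tau\in T_i}f_\tau(a,w^*)\,g_\tau(b,S)-B.$$

Only alive terms contribute. Each contributes a matrix of rank at most one, as does the constant B. By (6),

$$\sum_i\operatorname{rank}Y_i\le D+300s/P^2.\tag{7}$$

It remains to show that these matrices form a shadow. Fix a test (a,b,I) and one of its points w. Suppose that f_τ(a,w)g_τ(b,S)>0.

By (A), w lies in a piece of (τ,a). Its core is w|_J for some J with |J| ≤ 2, and S gives that core the symbols z^I|_J. By (∗) and Lemma 7(2), J = e_i for some i ∈ I. Since w agrees with w\* on e_i, we get τ ∈ T_i.

Thus only terms in T_I contribute to this entry of M. By (4),

$$\sum_{\tau\in T_I}f_\tau(a,w)\,g_\tau(b,S)=B|I|+X_I(a,b)$$

at every point w of the test. This is a homogeneous linear equation in V(w), so by (C) it also holds at w\*. By (B), it then says that

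$$\sum_{i\in I}Y_i(a,b)=X_I(a,b).$$

Every test is satisfied, so the Y_i form a shadow. Now (7) gives σ ≤ D+300s/P², which proves Proposition 5. ∎

## 6. The upper bounds

**Upper bound in Theorem 2.** Let N = [K:ℚ], and let M = WH be a nonnegative factorization over K of inner dimension r.

Identify K with ℚ^N ⊂ ℝ^N, and extend the inclusion K → ℝ to a linear functional λ on ℝ^N. The rays through the nonzero entries of H meet the hyperplane λ = 1 in finitely many points. Enclose these in the relative interior of a simplex in that hyperplane. Then move its N vertices slightly, to rational points of ℝ^N.

This gives a ℚ-basis β₁,…,β_N of K, consisting of positive numbers, in which all entries of H have nonnegative coordinates. Thus H = Σ_l β_lH_l with each H_l rational and nonnegative.

Choose a ℚ-linear map φ: K → ℚ with φ(1) = 1 that is positive on every nonzero entry of the matrices β_lW. To obtain one, take a basis of K containing 1 and send its other elements to sufficiently close rational numbers. Then

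$$M=\varphi(M)=\sum_{l=1}^N\varphi(\beta_lW)H_l,$$

so rk_ℚ(M) ≤ Nr. ∎

**Upper bound in Theorem 1.** Let M = WH be a real nonnegative factorization of inner dimension r. By Carathéodory's theorem, each nonzero column of M is a strictly positive combination of linearly independent columns of W, indexed by some T ⊆ [r].

Group the columns of M according to a choice of T. This gives submatrices M_T = W_TH_T, where W_T has full column rank and H_T is strictly positive. It suffices to show that rk_ℚ(M_T) ≤ |T|, because Σ_T |T| = r2^{r−1}.

Delete the zero rows of W_T and the corresponding zero rows of M_T. Let R be the identity plus a small positive multiple of the all-ones matrix. Replacing W_T,H_T by W_TR,R⁻¹H_T, we may assume that both factors are strictly positive.

Write M_T = UC, where U and C are rational and the columns of U form a basis of the column space of M_T. Extend U to a real basis (U U′) of the column space of W_T. For some invertible G,

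$$W_T=(U\ \ U')\,G,\qquad H_T=G^{-1}\begin{pmatrix}C\\0\end{pmatrix}.$$

Replace U′ and G by nearby rational matrices. Both factors become rational and stay positive, and their product is still UC = M_T. ∎

## 7. Proof of Theorem 3

We exhibit an irrational simplicial cone that is infinitesimally rigid under rational constraints. Rigidity of nonnegative factorizations was studied by Krone and Kubjas [KK]. Using rational approximations to exclude distant factorizations is an idea from [CKMSW].

A bar denotes conjugation in ℚ(√3). Put p = (1+√3)/2 and

$$G=\operatorname{diag}(1,\sqrt3,3-\sqrt3,3+\sqrt3)\begin{pmatrix}1&1&1&1\\1&1&-1&-1\\1&-1&1&-1\\1&-1&-1&1\end{pmatrix},\qquad C=\begin{pmatrix}1&-1&p&\bar p\\-1&1&\bar p&p\\p&\bar p&1&-1\\\bar p&p&-1&1\end{pmatrix}.$$

Direct multiplication gives $GC=\bar G$. Conjugating and inverting gives $\bar G^{-1}=\bar CG^{-1}$. Since $p+\bar p=1$, the off-diagonal entries in each row and each column of C, and of $\bar C$, sum to zero.

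Let 𝒲 be the set of nonnegative row vectors aG with a rational. Let 𝒱 be the set of nonnegative column vectors G⁻¹b with b rational. Both sets are countable and dense in ℝ₊⁴.

Enumerate them. Let W_n have the first n elements of 𝒲 as rows, and let V_n have the first n elements of 𝒱 as columns. The matrix M_n = W_nV_n is rational. For large n, it has rank M_n = rk_ℝ(M_n) = 4.

Suppose that rk_ℚ(M_n) = 4 for all large n. A rational factorization of size four has the form (W_nX_n)(X_n⁻¹V_n), where X_n is invertible and GX_n is rational. For each fixed w ∈ 𝒲 and v ∈ 𝒱, we then have, for all large n,

$$wX_n\ge0,\qquad X_n^{-1}v\ge0.\tag{8}$$

Permuting or positively rescaling the columns of X_n preserves (8). It also preserves the property that each column of GX_n is a multiple of a rational vector.

**Convergence.** Let w₀ ∈ 𝒲 be the sum of four linearly independent elements of 𝒲. Scale the columns so that w₀X_n = (1,1,1,1). Applying (8) to these four elements shows that X_n is bounded. Pass to a subsequence with X_n → X. Density of 𝒲 gives X ≥ 0.

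For v ∈ 𝒱, the nonnegative vectors X_n⁻¹v have coordinate sum w₀v, so they are bounded. Hence v lies in the cone generated by the columns of X. By density of 𝒱, that cone is ℝ₊⁴. So X is a permutation matrix with positively scaled columns.

After permuting and rescaling, we may assume that X_n = I+E_n, where E_n has zero diagonal and tends to zero. No column of G is a multiple of a rational vector, so E_n ≠ 0. Pass to a subsequence on which E_n/‖E_n‖ → E. Then E ≠ 0, and E has zero diagonal.

**Rigidity.** Consider the subspaces

$$\Pi_j=\{w:w_j=(wC)_j=0\},\qquad \Pi'_i=\{v:v_i=(\bar Cv)_i=0\}.$$

For w = aG, membership in Π_j says that a annihilates column j of both G and $\bar G$. This defines a rational subspace of vectors a. Moreover, Π_j contains the vector o_j that has a zero in coordinate j and ones elsewhere. Hence 𝒲 ∩ Π_j is dense in a neighbourhood of o_j in Π_j. In the same way, 𝒱 ∩ Π′_i is dense in a neighbourhood of o_i in Π′_i.

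Apply (8), using X_n⁻¹ = I−E_n+O(‖E_n‖²). Dividing by ‖E_n‖ and taking limits, we obtain

$$(wE)_j\ge0\ \text{ for }w\in\Pi_j\text{ near }o_j,\qquad (Ev)_i\le0\ \text{ for }v\in\Pi'_i\text{ near }o_i.$$

In particular, all column sums of E are nonnegative and all row sums are nonpositive. So all these sums are zero.

A linear functional that vanishes at a point and has one sign near it vanishes identically. The two functionals above therefore vanish on Π_j and Π′_i, respectively. Hence there are λ,μ ∈ ℝ⁴ such that

$$E_{ij}=\lambda_jC_{ij}=\mu_i\bar C_{ij}\qquad(i\ne j).$$

The entry −1 occurs once in each row and column of C, which gives ‖λ‖ = ‖μ‖. The entry p also occurs once in each row and column, which gives $|p|\,\|\lambda\|=|\bar p|\,\|\mu\|$. Since $|p|\ne|\bar p|$, we get λ = μ = 0. Thus E = 0, a contradiction.

Some M_n of rank four therefore has rk_ℚ(M_n)>4. ∎
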